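\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\Ub}{\overline{\mathbf U}}
\newcommand{\T}{\mathbf T}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Cc}{\mathscr C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Non-uniqueness of quasiconformal harmonic mappings]
{Non-uniqueness in the Riemann mapping theorem for quasiconformal
harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31A05; Secondary 30C62, 53A10}

\begin{abstract}
By a theorem of Hengartner and Schober, for every Jordan domain
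$\Omega\ni0$ and every holomorphic $\omega$ with $\|\omega\|_\infty<1$
there is a quasiconformal harmonic mapping $f$ of the unit disk onto
$\Omega$ with dilatation $\omega$, $f(0)=0$ and $f_z(0)>0$. We answer
the question whether this mapping is unique. It is not. The number of
such mappings can be arbitrarily large when $\partial\Omega$ is real
analytic and $\|\omega\|_\infty$ is arbitrarily small, and for generic
data, in the sense of Baire, they form a perfect set. For
$\Cc^1$ domains, uniqueness is restored by prescribing $f(1)$ in place
of $\arg f_z(0)$. As an application, a minimal graph is not determined
by its base domain and its Gauss map.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\U$ be the unit disk and $\T$ the unit circle. We write
$\|\cdot\|$ for the supremum norm, and give the space $\Cc(\Ub)$ of
continuous complex functions this norm. For $a,b\in\mathbf C$ put
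$a\wedge b=\im(\bar ab)$.

\subsection{Harmonic mappings}
Let $\omega$ be holomorphic in $\U$, with $\|\omega\|<1$. The
$W^{1,2}_{\rm loc}$ solutions of the equation
\begin{equation}\label{B}
\overline{f_{\bar z}}=\omega f_z
\end{equation}
are exactly the harmonic mappings $f=h+\bar g$ with $h$, $g$ holomorphic
and $g'=\omega h'$; see \cite{Du}. They form a real vector space. For a
nonconstant solution, $\omega=\omega_f$ is called the \emph{dilatation}
of $f$. We have
\begin{equation}\label{L}
df=L_\omega(h'\,dz),\qquad
L_\omega(\zeta):=\zeta+\overline{\omega\zeta},\qquad
L_\omega(a)\wedge L_\omega(b)=(1-|\omega|^2)\,a\wedge b.
\end{equation}
By Lewy's theorem, $f_z\neq0$ wherever $f$ is locally injective.

\subsection{Quasiconformal mappings}
Solutions of \eqref{B} are quasiregular, and the injective ones are
$K$-quasiconformal ($K$-q.c.) with $K=(1+\|\omega\|)/(1-\|\omega\|)$.
We use the following standard facts \cite{Ah,AIM}.
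\begin{enumerate}[(Q1)]
\item A nonconstant quasiregular mapping of $\U$ has the form
$G\circ\chi$, where $G$ is holomorphic and $\chi$ is a q.c.
self-mapping of $\U$ fixing $0$.
\item The $K$-q.c. self-mappings of $\U$ fixing $0$ extend to
homeomorphisms of $\Ub$, are uniformly H\"older continuous (Mori's
theorem), and form a compact subset of $\Cc(\Ub)$.
\item A q.c. mapping of $\U$ onto a Jordan domain extends to a
homeomorphism of the closures. It is H\"older continuous if the boundary
is a regular $\Cc^1$ curve.
\end{enumerate}

\subsection{Normalized solutions}
By a \emph{pair} $(\Omega,\omega)$ we mean a Jordan domain
$\Omega\ni0$ together with a holomorphic function $\omega$ in $\U$ with
$\|\omega\|<1$. It is a \emph{$\Cc^1$ pair} if $\partial\Omega$ is a
regular $\Cc^1$ curve. Let $\F(\Omega,\omega)\subset\Cc(\Ub)$ be the set
of solutions of \eqref{B} that map $\U$ homeomorphically onto $\Omega$
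and fix $0$. The \emph{normalized} solutions are the elements of
\[
\N(\Omega,\omega)=\{f\in\F(\Omega,\omega): f_z(0)>0\}.
\]

Let $\X$ be the set of all normalized solutions, for all pairs in which
$\omega$ is continuous on $\Ub$, with the metric
\[
d(F,G)=\|F-G\|+\|\omega_F-\omega_G\|.
\]
Injectivity on $\Ub$ is a countable intersection of open conditions.
Hence $F\mapsto(F,\omega_F)$ identifies $\X$ with a $G_\delta$ subset of
$\Cc(\Ub)^2$, and $\X$ is a Baire space. The \emph{pair of $F$} is
$(F(\U),\omega_F)$, and we put $\N(F)=\N(F(\U),\omega_F)$. Thus $\N(F)$
consists of the normalized mappings with the same image and the same
dilatation as $F$.

We call $F=h+\bar g\in\X$ \emph{regular} if $h$ and $g$ are holomorphic
near $\Ub$ and $h'\ne0$ on $\Ub$. Then $F(\T)$ is a regular real
analytic curve. The mappings $F(\rho z)$, $\rho<1$, show that regular
mappings are dense in $\X$.

\subsection{Some background and statement of the main result}
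The classical theory of conformal mappings onto a Jordan domain has
three parts: existence, uniqueness and boundary regularity. For q.c.
harmonic mappings two of them are well understood. The study of
regularity was begun by Martio \cite{Ma}, and Pavlovi\'c \cite{Pa}
proved that q.c. harmonic self-mappings of the disk are bi-Lipschitz.
Kalaj obtained the Lipschitz half of Kellogg's theorem for
$\Cc^{1,\mu}$ domains \cite{Ka1} and surfaces \cite{Ka2}, and Bo\v zin
and Mateljevi\'c \cite{BM} obtained the co-Lipschitz half for domains.
For recent results in space see \cite{GK,KZ}. Existence is the theorem
of Hengartner and Schober \cite{HS}: the set $\N(\Omega,\omega)$ is never
empty.

The remaining part is the question, dating from \cite{HS}, whether
$\N(\Omega,\omega)$ consists of a single mapping; see
\cite[Chapter~7]{Du} and \cite{BL}. This is true for $\omega=0$, by
Schwarz's lemma. Bshouty, N.~Hengartner and W.~Hengartner \cite{BHH}
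proved it for every $\omega$ when $\Omega$ is strictly starlike with
respect to $0$. Their result was extended to dilatations with
$\|\omega\|=1$ in \cite{BLW,BL}. To our knowledge the general case has
remained open, even for analytic boundaries. We show that the answer is
negative, and that counterexamples lie arbitrarily close to every
mapping.

\begin{theorem}\label{main}
Let $F\in\X$, $\varepsilon>0$ and $m\in\mathbf N$. There are a Jordan
domain $\Omega$ with real analytic boundary and a function $\omega$
holomorphic near $\Ub$, with $\|\omega\|<1$ and
$\|\omega-\omega_F\|<\varepsilon$, such that $\N(\Omega,\omega)$
contains at least $m$ distinct mappings $f$ with
$\|f-F\|<\varepsilon$.
\end{theorem}

Taking $F(z)=z$, we see that for every $K>1$ uniqueness fails among
$K$-q.c. harmonic mappings onto analytic domains. If the boundary is not
required to be smooth, then failure is the typical behavior.

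\begin{theorem}\label{generic}
For all $F$ in a dense $G_\delta$ subset of $\X$, the set $\N(F)$ is
compact and has no isolated points. In particular, for every $k>0$ there
is a pair $(\Omega,\omega)$ with $\|\omega\|<k$ that has continuum many
normalized solutions.
\end{theorem}

The next theorem shows that for smooth domains the fault lies in the
condition $f_z(0)>0$.

\begin{theorem}\label{circle}
Let $(\Omega,\omega)$ be a $\Cc^1$ pair. Then $f\mapsto f(1)$ is a
homeomorphism of $\F(\Omega,\omega)$ onto $\partial\Omega$, and
$f\mapsto f_z(0)$ is a homeomorphism of $\F(\Omega,\omega)$ onto a
Jordan curve surrounding $0$. Two distinct elements of
$\F(\Omega,\omega)$ differ at every point of $\Ub\setminus\{0\}$.
\end{theorem}

Uniqueness theorems for linear elliptic systems under boundary
normalizations go back to Gergen and Dressel \cite{GD} and Bojarski
\cite{Bo}, and counting the zeros of a difference of two solutions is a
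familiar device (see \cite{BHH} and, in another setting, \cite{HeS}).
Theorem~\ref{circle} belongs to this tradition. We prove it in
Section~2 because we need this precise form.

Theorems~\ref{main} and \ref{generic} are proved in Section~3. By
Theorem~\ref{circle}, the normalized solutions correspond to the points
where a certain Jordan curve meets the positive axis. The direction of
crossing can be read off from any solution $v$ of \eqref{B} that points
into the domain along the boundary and has $v(0)=0$ and $v_z(0)$ real
(Lemma~\ref{crossing}). The main ingredients are Lemmas~\ref{step} and
\ref{turn}, which produce such a $v$ with either sign of $v_z(0)$. In
the spirit of Nash's corrugations \cite{Na}, we superpose oscillations
of rapidly increasing frequency. Each one turns $v$ relative to the
boundary by an angle proportional to the change of $\omega$. These
angles add up, whereas the changes of $\omega$ behave like the
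increments of a bounded martingale. An arbitrarily large rotation can
therefore be obtained while $\omega$ hardly moves.

\section{Auxiliary results}

\begin{lemma}\label{linear}
Let $v\not\equiv0$ be a solution of \eqref{B}, H\"older continuous on
$\Ub$, with $v(0)=0$. Suppose that $v/\nu$ is real on $\T$, where
$\nu:\T\to\mathbf C\setminus\{0\}$ is continuous and has winding number
$1$. Then $v$ has no zeros in $\Ub\setminus\{0\}$, and $v_z(0)\ne0$.
\end{lemma}

\begin{proof}
Write $v=G\circ\chi$ as in (Q1). By (Q2), $G$ is H\"older continuous on
$\Ub$, say with exponent $\beta>0$. On $\T$ we have
$(\nu/|\nu|)(\chi^{-1}(\zeta))=\zeta e^{i\psi(\zeta)}$ with $\psi$ real
and continuous. Let $E$ be holomorphic in $\U$, with $\im E$ the Poisson
integral of $\psi$. Since $\psi$ is the sum of a trigonometric
polynomial and an arbitrarily small function, $e^{-E}$ belongs to the
Hardy space $H^p$ for every $p<\infty$.

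The function $Ge^{-E}/\zeta$ lies in $H^1$ and is real a.e. on $\T$, so
it is a constant $c\neq0$. Thus the only zero of $G$ in $\U$ is a simple
zero at $0$. Hence $v$ is injective near $0$ and $v_z(0)\neq0$.
If $G(\zeta_0)=0$ with $|\zeta_0|=1$, then
$|e^{-E(r\zeta_0)}|\ge c'(1-r)^{-\beta}$ for $r>1/2$, with $c'>0$. This
contradicts the growth bound $O((1-r)^{-1/p})$ for $H^p$ functions when
$p>1/\beta$.
\end{proof}

\begin{lemma}\label{two}
Let $u,v\in\Cc(\Ub)$ be solutions of \eqref{B} vanishing at $0$. Suppose
that $u\wedge v>0$ on $\T$ and that $u|_\T$ has winding number $1$. Then
$u_z(0)\wedge v_z(0)>0$.
\end{lemma}

\begin{proof}
For real $\phi$ the solution $u\cos\phi+v\sin\phi$ does not vanish on
$\T$. By continuity in $\phi$ it has winding number $1$. By (Q1) and the
argument principle, its only zero is the origin, and it is injective
near the origin. So its $z$-derivative at $0$ is not zero. As $\phi$ is
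arbitrary, $u_z(0)\wedge v_z(0)\ne0$, and $u\wedge v$ has no zeros in
$\Ub\setminus\{0\}$. It is therefore positive there. By \eqref{L},
\[
u\wedge v=(1-|\omega(0)|^2)\,|z|^2\,u_z(0)\wedge v_z(0)+O(|z|^3),
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{compact}
Let $(\Omega_n,\omega_n)$ and $(\Omega,\omega)$ be pairs with
$\sup_n\|\omega_n\|<1$ and $\omega_n\to\omega$ locally uniformly.
Suppose that, for some $K$, there are $K$-q.c. mappings $F_n$, $F$ of
$\U$ onto $\Omega_n$, $\Omega$ that fix $0$ and satisfy
$\|F_n-F\|\to0$. Then every sequence $f_n\in\F(\Omega_n,\omega_n)$ has a
subsequence converging uniformly to some $f\in\F(\Omega,\omega)$. If the
$f_n$ are normalized, so is $f$.
\end{lemma}

\begin{proof}
By (Q2), a subsequence of $F_n^{-1}\circ f_n$ converges uniformly to a
homeomorphism $\chi$ of $\Ub$. Then $f_n\to f=F\circ\chi$ uniformly.
Derivatives of harmonic functions converge locally uniformly, so $f$
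solves \eqref{B}. The last assertion holds because $f_z(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circle}]
We first show that for $P\in\partial\Omega$ there is
$f\in\F(\Omega,\omega)$ with $f(1)=P$. This is the usual fixed point
argument. Assume for the moment that $\omega\in\Cc(\Ub)$. For continuous
$\psi:\overline\Omega\to\Ub$, let $\Lambda\psi$ be the q.c. mapping of
$\Omega$ onto $\U$ with Beltrami coefficient
$-\overline{\omega\circ\psi}$ that sends $0$ to $0$ and $P$ to $1$. The
operator $\Lambda$ has relatively compact range, by (Q2) and (Q3). It is
continuous, since normalized solutions of the Beltrami equation depend
continuously on the coefficient. By Schauder's theorem it has a fixed
point $\psi$. The inverse $f=\psi^{-1}$ satisfies \eqref{B}. For general
$\omega$, apply this to $\omega(\rho z)$, let $\rho\to1$, and use
Lemma~\ref{compact}.

Next let $\Gamma$ be a regular, positively oriented, $2\pi$-periodic
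$\Cc^1$ parametrization of $\partial\Omega$. The secant map
\begin{equation}\label{secant}
S(x,y)=\frac{\Gamma(y)-\Gamma(x)}{2\sin\frac{y-x}2},\qquad
S(x,x)=\Gamma'(x),
\end{equation}
is continuous and nonzero in the strip $|y-x|<2\pi$, and
$S(x+2\pi,y+2\pi)=S(x,y)$. Let $f_1,f_2\in\F(\Omega,\omega)$ be
distinct. Write $f_j(e^{i\theta})=\Gamma(x_j(\theta))$, where $x_j$ is
continuous and strictly increasing and
$x_j(\theta+2\pi)=x_j(\theta)+2\pi$.

The lifts can be chosen with $|x_2-x_1|<2\pi$. Indeed, if $f_1=f_2$ at
some point of $\T$, take lifts that agree there and use monotonicity.
Otherwise $x_2-x_1$ omits $2\pi\mathbf Z$, and we may assume that it
lies in $(0,2\pi)$. Now $f_2-f_1$ is a real multiple of $\nu=S(x_1,x_2)$
on $\T$. A linear homotopy from $(x_1(\theta),x_2(\theta))$ to
$(\theta,\theta)$ shows that $\nu$ has the winding number of $\Gamma'$,
which is $1$. By (Q3) and Lemma~\ref{linear}, $f_1\ne f_2$ at every
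point of $\Ub\setminus\{0\}$, and $(f_1)_z(0)\ne(f_2)_z(0)$.

Since $\F(\Omega,\omega)$ is compact by Lemma~\ref{compact}, both maps
in the theorem are homeomorphisms onto their images. Finally, replace
$\omega$ by $s\omega$, $0\le s\le1$. By uniqueness and
Lemma~\ref{compact}, the nonzero number $f_z(0)$ depends continuously on
$(P,s)$. For $s=0$ it describes a circle about $0$ once. So the curve
surrounds $0$ for $s=1$ as well.
\end{proof}

If $(\Omega,\omega)$ is a $\Cc^1$ pair and $F\in\F(\Omega,\omega)$, we
denote by $F^t$, $t\in\mathbf R$, the element of $\F(\Omega,\omega)$
with $F^t(1)=F(e^{it})$. Thus $F^0=F$, and $t\mapsto F^t$ parametrizes
the topological circle $\F(\Omega,\omega)$.

\begin{definition}
A \emph{crossing arc} of a $\Cc^1$ pair is a compact arc in
$\F(\Omega,\omega)$ on which $\re f_z(0)>0$, and at whose endpoints
$\im f_z(0)$ takes nonzero values of opposite signs.
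\end{definition}

Every crossing arc contains a normalized solution.

\begin{lemma}\label{persist}
Let $F\in\X$ have a $\Cc^1$ pair, and let $O\subset\Cc(\Ub)$ be an open
set containing a crossing arc of that pair.
\begin{enumerate}[\rm(i)]
\item If $G\to F$ in $\X$ through mappings with $\Cc^1$ pairs, then
$\sup_t\|G^t-F^t\|\to0$. (This does not involve $O$.)
\item If $G\in\X$ is sufficiently close to $F$ and has a $\Cc^1$ pair,
then $O$ contains a crossing arc of the pair of $G$.
\item If $G\in\X$ is sufficiently close to $F$, then
$\N(G)\cap\overline O\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_n\to F$ and $t_n\to t$. By Lemma~\ref{compact}, every subsequence
of $G_n^{t_n}$ has a further subsequence converging to some
$f\in\F(F(\U),\omega_F)$. Since $f(1)=F(e^{it})$, we have $f=F^t$. Also
$F^{t_n}\to F^t$. This proves (i). Part (ii) follows from (i), because
$f_z(0)$ depends continuously on the harmonic function $f\in\Cc(\Ub)$.
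For (iii), apply (ii) to $G(\rho z)$ with $\rho$ near $1$, choose a
normalized solution in $O$, and let $\rho\to1$ using
Lemma~\ref{compact}.
\end{proof}

We write $F_\theta$ for the derivative of $F(e^{i\theta})$. The
inequality $F_\theta\wedge v>0$ says that the vector $v$, placed at
$F(e^{i\theta})$, points into $F(\U)$.

\begin{lemma}\label{crossing}
Let $F$ be regular and $\sigma\in\{1,-1\}$. Suppose that \eqref{B}, with
$\omega=\omega_F$, has a solution $v\in\Cc(\Ub)$ such that
\[
v(0)=0,\qquad v_z(0)=-\sigma F_z(0),\qquad
F_\theta\wedge v>0\ \text{ on }\T.
\]
Then
\begin{equation}\label{direction}
\sigma\,t\,\im (F^t)_z(0)>0\qquad\text{for all sufficiently small }t\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Take $\Gamma(\theta)=F(e^{i\theta})$ in \eqref{secant}, and write
$F^t(e^{i\theta})=\Gamma(x_t(\theta))$ with $x_t(0)=t$. As $t\to0$ we
have $x_t(\theta)\to\theta$ uniformly. For small $t\ne0$,
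Theorem~\ref{circle} shows that $x_t(\theta)-\theta$ never vanishes, so
it has the sign of $t$.

Hence $u=(F^t-F)/t$ is a positive multiple of $S(\theta,x_t(\theta))$
on $\T$, and $S(\theta,x_t(\theta))\to F_\theta$ uniformly. For small
$t\neq0$ it follows that $u\wedge v>0$ on $\T$ and that $u$ has winding
number $1$. By Lemma~\ref{two},
\[
0<u_z(0)\wedge v_z(0)=\frac{\sigma F_z(0)}t\,\im(F^t)_z(0).\qedhere
\]
\end{proof}

\section{The main results}

Call $(F,v)$ a \emph{configuration} if the following hold:
\begin{itemize}
\item $F=h+\bar g$ is regular, with dilatation $\omega$;
\item $v=A+\bar B$, where $A$, $B$ are holomorphic near $\Ub$,
$A(0)=B(0)=0$ and $B'=\omega A'$;
\item $v|_\T$ does not vanish and has winding number $1$.
\end{itemize}
For example, $(F,\pm F)$ is a configuration for every regular $F$. On
$\T$ put
\begin{equation}\label{X}
X=v-\bar\omega\bar v,\qquad\text{so that}\qquad
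v=\frac{L_\omega(X)}{1-|\omega|^2}.
\end{equation}
Both $X$ and $zh'$ have winding number $1$. So there is a continuous
real function $\gamma$ on $\T$ with
\[
\gamma=\arg\frac{X}{-zh'}.
\]
We call it an \emph{angle} of the configuration. Since
$F_\theta=L_\omega(izh')$, \eqref{L} and \eqref{X} give
\begin{equation}\label{cos}
F_\theta\wedge v=(izh')\wedge X=|h'|\,|X|\cos\gamma .
\end{equation}
Our aim is to make $|\gamma|<\pi/2$ without changing $F_z(0)$ and
$v_z(0)$. The next lemma describes one step.

\begin{lemma}\label{step}
For $0<k<1$ there are positive constants $\kappa$, $c$, $C$, depending
only on $k$, with the following property. Let $(F,v)$ be a configuration
with $\|\omega\|\le k$ and angle $\gamma$. Let $a,b:\T\to\mathbf C$ be
continuous with $|a|,|b|\le c$, and let $\eta>0$. Then there are
$N\in\mathbf N$ and a configuration $(\tilde F,\tilde v)$, with
dilatation $\tilde\omega$ and angle $\tilde\gamma$, such that
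\begin{equation}\label{jets}
\tilde F_z(0)=F_z(0),\qquad \tilde v_z(0)=v_z(0),\qquad
\|\tilde F-F\|<\eta,
\end{equation}
and, on $\T$,
\begin{gather}
|\tilde\omega-\omega-az^N|<\eta,\label{newomega}\\
\Bigl|\tilde\gamma-\gamma
-\kappa\im\frac{\bar a\,\overline X}{(1-|\omega|^2)X}
-\re(bz^N)\Bigr|\le C|a|^2+\eta.\label{newgamma}
\end{gather}
\end{lemma}

\begin{proof}
Put
\[
\lambda=\frac{1-k}{24},\qquad \kappa=\lambda-\frac{\lambda^3}2,\qquad
p=\frac{\lambda X}{1-|\omega|^2}.
\]
The constant $c\le(1-k)/16$ will be taken small, depending on $k$. All
constants $C$ in this proof depend only on $k$.

\smallskip
\emph{Step 1. A computation with a fast variable.}
For $z,s\in\T$ define
\[
V(z,s)=v+L_\omega(ps)+\tfrac12\,\overline{aps^2},\qquad
Y(z,s)=V-(\bar\omega+\bar a\bar s)\overline V,
\]
where $v,\omega,a,p$ are evaluated at $z$. Later $s$ will be $z^N$. By
\eqref{X},
\[
v+L_\omega(ps)=\frac{L_\omega\bigl(X(1+\lambda s)\bigr)}{1-|\omega|^2}.
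\]
Using $L_\omega(\zeta)-\bar\omega\overline{L_\omega(\zeta)}
=(1-|\omega|^2)\zeta$, we get
\begin{align*}
Y={}&X(1+\lambda s)+\tfrac12\bigl(\overline{aps^2}-\bar\omega aps^2\bigr)\\
&-\bar a\bar s\,
\frac{\overline X(1+\lambda\bar s)+\omega X(1+\lambda s)}{1-|\omega|^2}
-\tfrac12|a|^2ps .
\end{align*}
Thus $Y=X(1+\lambda s)(1+R)$, where
\begin{equation}\label{R}
(1-|\omega|^2)R=
-\bar a\,\frac{\overline X}X\cdot
\frac{\bar s+\frac\lambda2\bar s^2}{1+\lambda s}
-\bar a\omega\bar s
-\frac\lambda2\cdot\frac{a\bar\omega s^2+|a|^2s}{1+\lambda s}.
\end{equation}
The function $R$ and its derivative in $\arg s$ are bounded by $C|a|$.
In particular $|R|\le1/2$ if $c$ is small.

Let $\langle\cdot\rangle$ denote the mean over $s\in\T$. The last two
terms in \eqref{R} have mean zero, and
$\langle\bar s^n/(1+\lambda s)\rangle=(-\lambda)^n$ for $n\ge0$.
Therefore
\begin{equation}\label{mean}
\langle R\rangle=\frac{\kappa\,\bar a\,\overline X}{(1-|\omega|^2)X},
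\qquad
\bigl|\langle\im\log(1+R)\rangle-\im\langle R\rangle\bigr|\le C|a|^2.
\end{equation}

The real function
\[
\varphi(z,s)=\im\log(1+R)-\langle\im\log(1+R)\rangle-\re(bs)
\]
is continuous and has mean zero in $s$. Its derivative in $\arg s$ is
bounded by $Cc$. By Parseval's identity and the Cauchy--Schwarz
inequality,
\[
\varphi=\im\sum_{n\ge1}\varphi_n(z)s^n,\qquad
\sum_{n\ge1}|\varphi_n|\le Cc,
\]
where the $\varphi_n$ are continuous and the series converges uniformly.
Put
\[
\Psi(z,s)=\log(1+\lambda s)+\sum_{n\ge1}\varphi_n(z)s^n .
\]
This series involves only positive powers of $s$, and
$|e^\Psi-1|\le2\lambda$ if $c$ is small. By construction, a continuous
branch of $\arg\bigl(Y/(Xe^\Psi)\bigr)$ on $\T\times\T$ is
\begin{equation}\label{arg}
\im\log(1+\lambda s)+\im\log(1+R)-\im\Psi
=\langle\im\log(1+R)\rangle+\re(bs).
\end{equation}

\smallskip
\emph{Step 2. The new configuration.}
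Approximate $a$ and $p$ uniformly on $\T$ by Laurent polynomials $a_*$
and $p_*$. Approximate $\Psi$ uniformly on $\T\times\T$ by a finite sum
$\Psi_*=\sum_{n\ge1}\psi_n(z)s^n$ whose coefficients are Laurent
polynomials. The accuracy is fixed first, depending on all the data, and
then $N$ is taken large. The functions $a_*z^N$, $p_*z^N$ and
$\Psi_*(z,z^N)$ are then polynomials in $z$ vanishing to order at least
two at $0$. Define
\begin{gather*}
\tilde\omega=\omega+a_*z^N,\qquad
\tilde h'=h'e^{\Psi_*(z,z^N)},\qquad \tilde g'=\tilde\omega\tilde h',\\
\tilde A=A+p_*z^N,\qquad \tilde B'=\tilde\omega\tilde A',
\end{gather*}
with all primitives vanishing at $0$. Let
$\tilde F=\tilde h+\overline{\tilde g}$ and
$\tilde v=\tilde A+\overline{\tilde B}$. Then \eqref{newomega} and the
two equalities in \eqref{jets} hold.

We have
\[
\tilde B'-B'=\omega\,(p_*z^N)'+a_*z^NA'+a_*z^N(p_*z^N)'.
\]
Integrate along radii, the first term by parts and the last one monomial
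by monomial. This gives, on $\T$,
\[
\tilde B=B+\omega p_*z^N+\tfrac12a_*p_*z^{2N}+O(1/N).
\]
Hence $\tilde v(z)-V(z,z^N)$ and $\tilde X(z)-Y(z,z^N)$ are as small as
we please, uniformly on $\T$. Since $Y=X(1+\lambda s)(1+R)$ with
$\lambda,|R|\le1/2$, the function $\tilde X$ does not vanish and has
winding number $1$. The same is then true of $\tilde v$. Now
\eqref{newgamma} follows from \eqref{mean} and \eqref{arg}.

\smallskip
\emph{Step 3. The mapping $\tilde F$ is regular.}
By the maximum principle, $|\tilde h'/h'-1|\le3\lambda$ and
$|\tilde\omega-\omega|\le2c$ on $\Ub$. So $\tilde h'\ne0$,
$\|\tilde\omega\|<1$, and
\begin{equation}\label{close}
|\tilde h'-h'|+|\tilde g'-g'|\le(6\lambda+4c)|h'|
\le\tfrac12(|h'|-|g'|).
\end{equation}
The left side is bounded, and it tends to $0$ locally uniformly in $\U$
as $N\to\infty$. Integration along radii gives $\|\tilde F-F\|\to0$.

Let $\ell=|h'|-|g'|>0$ be the least singular value of $dF$. By
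\eqref{close} and the uniform continuity of $dF$, there is $\delta>0$,
independent of $N$, such that
$|d\tilde F(\zeta)-dF(z)|\le\frac34\ell(z)$ in operator norm whenever
$z,\zeta\in\Ub$ and $|z-\zeta|\le\delta$. Integration along segments
shows that $\tilde F(z)\ne\tilde F(w)$ for $0<|z-w|\le\delta$. For
$|z-w|\ge\delta$ the same holds when $N$ is large, because $F$ is
injective and $\|\tilde F-F\|\to0$. Thus $\tilde F$ is injective on
$\Ub$.
\end{proof}

We now iterate. The amplitude $a$ must decrease as $\omega$ approaches
the limit of its allowed range. The term $b$ is used to redistribute the
angle, so that the angle still to be removed is always proportional to
the room that is left.

\begin{lemma}\label{turn}
For every configuration $(F,v)$ and every $\varepsilon>0$ there is a
configuration $(\tilde F,\tilde v)$ with
\[
d(\tilde F,F)<\varepsilon,\qquad \tilde F_z(0)=F_z(0),\qquad
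\tilde v_z(0)=v_z(0),
\]
and $\tilde F_\theta\wedge\tilde v>0$ on $\T$.
\end{lemma}

\begin{proof}
Let $\omega_0$ and $\gamma_0$ be the dilatation and an angle of $(F,v)$.
Fix $0<r<\min\{\varepsilon,1-\|\omega_0\|\}/2$, and take $\kappa,c,C$
from Lemma~\ref{step} for $k=\|\omega_0\|+r$. Put $Q=\gamma_0/r^2$. Let
$M$ be a large integer and $\tau_j=1-j/M$.

We construct configurations $(F_j,v_j)$, $0\le j\le M$, starting from
$(F,v)$, with dilatations $\omega_j$ and angles $\gamma_j$. With the
notation
\[
D_j=\omega_j-\omega_0,\qquad q_j=r^2-|D_j|^2\qquad\text{on }\T,
\]
they will satisfy
\begin{equation}\label{induction}
q_j>0,\qquad |\gamma_j-\tau_jQq_j|\le C_1\,j/M^2 .
\end{equation}
Here $C_1$ depends only on $k$ and $\|Q\|$. For $j=0$ this holds, since
$q_0=r^2$.

Suppose that \eqref{induction} holds for some $j<M$. By the maximum
principle $\|\omega_j-\omega_0\|<r$, so $\|\omega_j\|\le k$. Let $X_j$
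be the function \eqref{X} for $(F_j,v_j)$, and put
\[
a=\frac{iQq_j(1-|\omega_j|^2)}{\kappa M}\cdot\frac{\overline{X_j}}{X_j},
\qquad b=-2\tau_{j+1}Q\,\overline{D_j}\,a .
\]
Then $|a|\le\|Q\|q_j/(\kappa M)$ and $|b|\le\|Q\|\,|a|$. So if $M$ is
large, independently of $j$, we have $|a|,|b|\le c$ and $|a|\le q_j/6$.
Let $(F_{j+1},v_{j+1})$ be given by Lemma~\ref{step} with
\[
0<\eta<\min\Bigl\{\frac1{M^2},\ \frac{\varepsilon}{2M},\
\frac16\min_\T q_j\Bigr\}.
\]

Since $|D_j|+|a|\le1$, \eqref{newomega} gives
\begin{equation}\label{q}
\bigl|q_{j+1}-q_j+2\re(\overline{D_j}az^N)+|a|^2\bigr|\le3\eta .
\end{equation}
In particular $q_{j+1}\ge q_j-3|a|-3\eta>0$. Our choice of $a$ gives
\[
\kappa\im\frac{\bar a\,\overline{X_j}}{(1-|\omega_j|^2)X_j}
=-\frac{Qq_j}M .
\]
Put $e_j=\gamma_j-\tau_jQq_j$. By \eqref{newgamma} and then \eqref{q},
\begin{align*}
\gamma_{j+1}
&=e_j+\tau_jQq_j-\frac{Qq_j}M
-2\tau_{j+1}Q\re(\overline{D_j}az^N)+O(|a|^2+\eta)\\
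&=e_j+\tau_{j+1}Q\bigl(q_j-2\re(\overline{D_j}az^N)\bigr)+O(|a|^2+\eta)\\
&=e_j+\tau_{j+1}Qq_{j+1}+O(|a|^2+\eta).
\end{align*}
The implied constants depend only on $k$ and $\|Q\|$, and
$|a|^2+\eta=O(M^{-2})$. This proves \eqref{induction} for $j+1$.

Since $\tau_M=0$, we obtain $|\gamma_M|\le C_1/M<\pi/2$ for large $M$.
By \eqref{cos}, $(F_M)_\theta\wedge v_M>0$ on $\T$. Moreover
$\|F_M-F\|<\varepsilon/2$ and $\|\omega_M-\omega_0\|<r<\varepsilon/2$,
and the derivatives at $0$ have not changed.
\end{proof}

\begin{lemma}\label{split}
Let $f\in\X$ and $\eta>0$.
\begin{enumerate}[\rm(i)]
\item For each $\sigma\in\{1,-1\}$ there is a regular $F$ with
$d(F,f)<\eta$ that satisfies \eqref{direction}.
\item There is a regular $G$ with $d(G,f)<\eta$ whose pair has two
disjoint crossing arcs in the ball $\{u\in\Cc(\Ub):\|u-f\|<\eta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Approximate $f$ by a regular $F_0$. Apply Lemma~\ref{turn} to
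$(F_0,-\sigma F_0)$, and then Lemma~\ref{crossing}.

(ii) Choose $F$ by (i) with $\sigma=1$. For a small $t_0>0$, the
mappings $F^t$ with $|t|\le t_0$ lie in the given ball and satisfy
$\re(F^t)_z(0)>0$, and
\[
\im(F^{-t_0})_z(0)<0<\im(F^{t_0})_z(0).
\]
Now apply (i) to $F$ with $\sigma=-1$. By Lemma~\ref{persist}(i), the
resulting $G$ can be taken so close to $F$ that $d(G,f)<\eta$ and all
these properties hold for $G^t$, with the same $t_0$. On the other hand,
for a small $t_1\in(0,t_0)$,
\[
\im(G^{-t_1})_z(0)>0>\im(G^{t_1})_z(0).
\]
The intervals $[-t_0,-t_1]$ and $[t_1,t_0]$ give the two arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $m\ge2$ that there is a regular $G$, with
$\|\omega_G-\omega_F\|<\varepsilon$, whose pair has $m$ disjoint
crossing arcs in the ball $\{\|u-F\|<\varepsilon\}$. For $m=2$ this is
Lemma~\ref{split}(ii).

Given $m$ such arcs, enclose them in disjoint open subsets
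$O_1,\dots,O_m$ of the ball. Let $f$ be a normalized solution on the
last arc. Then $f\in\X$, and the pair of $f$ is the pair of $G$. Apply
Lemma~\ref{split}(ii) to $f$ with a small $\eta$. The new pair has two
disjoint crossing arcs in $O_m$, and its dilatation is still within
$\varepsilon$ of $\omega_F$. By Lemma~\ref{persist}(ii), applied at $f$,
it also has a crossing arc in each of $O_1,\dots,O_{m-1}$. This
completes the induction. Each crossing arc contains a normalized
solution, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Each $\N(F)$ contains $F$ and is compact by Lemma~\ref{compact}. Let
$\mathcal B$ be a closed ball in $\Cc(\Ub)$, and let $O$ be the
concentric open ball of twice the radius. Let $\X_{\mathcal B}$ be the
set of $F\in\X$ such that either $\N(F)\cap\mathcal B=\emptyset$, or
$\N(F)\cap\overline O$ has at least two points. We claim that the
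interior of $\X_{\mathcal B}$ is dense.

Let $W\subset\X$ be open and nonempty. If
$\N(F)\cap\mathcal B=\emptyset$ for some $F\in W$, then by
Lemma~\ref{compact} the same holds for all mappings near $F$. So assume
that $\N(F)$ meets $\mathcal B$ for every $F\in W$.

By Lemma~\ref{split}(i) there is a regular $F\in W$ satisfying
\eqref{direction}. Choose $\delta>0$ so that $W$ contains the $d$-ball
of radius $2\delta$ about $F$. By \eqref{direction}, the set
$O_0=\{\|u-F\|<\delta\}$ contains a crossing arc of the pair of $F$.
Pick $f\in\N(F)\cap\mathcal B$ and apply Lemma~\ref{split}(ii) to $f$
with a small $\eta<\delta$. The new pair has two disjoint crossing arcs
in $O$. By Lemma~\ref{persist}(ii), applied at $f$, it also has a
crossing arc in $O_0$. A normalized solution $G$ on this last arc
satisfies $d(G,F)<2\delta$, so $G\in W$.

Enclose the first two arcs in open sets $O_1,O_2\subset O$ with disjoint
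closures. By Lemma~\ref{persist}(iii), $\N(G')$ meets both
$\overline{O_1}$ and $\overline{O_2}$ for every $G'\in\X$ near $G$. So
$G$ is an interior point of $\X_{\mathcal B}$, and the claim is proved.

Let $\mathcal B$ run over the balls with rational radii and with centers
in a countable dense subset of $\Cc(\Ub)$. The intersection of the
interiors of the sets $\X_{\mathcal B}$ is a dense $G_\delta$ set. If
$F$ belongs to it and $f\in\N(F)$, then $f$ lies in arbitrarily small
balls $\mathcal B$, so $f$ is not isolated in $\N(F)$. A nonempty
compact metric space without isolated points has the cardinality of the
continuum. For the last assertion take $F$ close to the identity.
\end{proof}

The classical proof of uniqueness rests on Schwarz's lemma, in the form
that a smaller image has a smaller derivative at $0$. This fails too
once the dilatation is allowed to be nonzero.

\begin{corollary}
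For every $k>0$ there are regular mappings $F$ and $G$ with the same
dilatation $\omega$, $\|\omega\|<k$, such that $G(\Ub)\subset F(\U)$ but
$G_z(0)>F_z(0)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{turn} to the configuration $(z,z)$, and call the result
$(F,v)$. For small $\tau>0$ the mapping $G=F+\tau v$ is regular and
$G_z(0)=(1+\tau)F_z(0)$. Since $F_\theta\wedge v>0$, we have
$G(\T)\subset F(\U)$, and so $G(\Ub)\subset F(\U)$.
\end{proof}

\begin{corollary}
There is a Jordan domain $\Omega\ni0$ over which there are continuum
many distinct minimal graphs, with conformal parametrizations
$u=(f,u^3):\U\to\mathbf C\times\mathbf R$, $u(0)=0$, $f_z(0)>0$, all
having the same Gauss map $\U\to S^2$. Any finite number of such graphs
can be obtained with $\partial\Omega$ real analytic.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{generic} or Theorem~\ref{main} near
$F(z)=z+\bar z/4$. The dilatation then omits $0$, so $\omega=w^2$ with
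$w$ holomorphic. For $f=h+\bar g\in\N(\Omega,\omega)$ put
$u^3=2\im\int_0^zwh'\,d\zeta$. In real coordinates,
\[
u_z=h'\Bigl(\frac{1+w^2}2,\ \frac{1-w^2}{2i},\ -iw\Bigr).
\]
So $u$ is conformal and harmonic, its image is a graph over $\Omega$,
and its normal depends only on $w$. If two of these graphs coincide,
their parametrizations differ by a rotation of $\U$. This rotation is
the identity, because $f_z(0)>0$ for both.
\end{proof}

\subsection{Remarks}
By \cite{BHH}, the domains in Theorem~\ref{main} are not strictly
starlike when $m\ge2$, although they can be arbitrarily close to the
disk. The corrugations are small in size but not in slope, and their
superposition makes the boundary spiral at small scales. By \cite{BM},
all the mappings in that theorem are bi-Lipschitz, so the loss of
uniqueness is not caused by a loss of boundary regularity. It also
occurs for every $K>1$. This is in contrast with nonlinear Beltrami
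equations in the whole plane, where normalized solutions are unique
below an explicit ellipticity threshold \cite{ACFJS}.

The proof of Theorem~\ref{circle} uses the continuity of the tangent. We
do not know whether $f(0)$ and $f(1)$ determine $f$ for every Jordan
domain.

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings},
2nd ed., Amer. Math. Soc., Providence, 2006.

\bibitem{ACFJS} K. Astala, A. Clop, D. Faraco, J. J\"a\"askel\"ainen and
L. Sz\'ekelyhidi Jr., \emph{Uniqueness of normalized homeomorphic
solutions to nonlinear Beltrami equations}, Int. Math. Res. Not. (2012),
4101--4119.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic
partial differential equations and quasiconformal mappings in the
plane}, Princeton Univ. Press, 2009.

\bibitem{Bo} B. Bojarski, \emph{Generalized solutions of a system of
differential equations of first order and of elliptic type with
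discontinuous coefficients}, Mat. Sb. \textbf{43} (1957), 451--503.

\bibitem{BM} V. Bo\v zin and M. Mateljevi\'c, \emph{Quasiconformal and
HQC mappings between Lyapunov Jordan domains}, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) \textbf{21} (2020), 107--132.

\bibitem{BHH} D. Bshouty, N. Hengartner and W. Hengartner, \emph{A
constructive method for starlike harmonic mappings}, Numer. Math.
\textbf{54} (1988), 167--178.

\bibitem{BL} D. Bshouty and A. Lyzzaik, \emph{Uniqueness of harmonic
mappings into strictly starlike domains}, Comput. Methods Funct. Theory
\textbf{8} (2008), 433--446.

\bibitem{BLW} D. Bshouty, A. Lyzzaik and A. Weitsman, \emph{Uniqueness
of harmonic mappings with Blaschke dilatations}, J. Geom. Anal.
\textbf{17} (2007), 41--47.

\bibitem{Du} P. Duren, \emph{Harmonic mappings in the plane}, Cambridge
Univ. Press, 2004.

\bibitem{GD} J. J. Gergen and F. G. Dressel, \emph{Uniqueness for
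$p$-regular mapping}, Duke Math. J. \textbf{19} (1952), 435--444.

\bibitem{GK} A. Gjokaj and D. Kalaj, \emph{Lipschitz regularity of
harmonic quasiconformal maps between Lyapunov domains in $\mathbf R^n$},
arXiv:2602.05436.

\bibitem{HeS} Z.-X. He and O. Schramm, \emph{Fixed points, Koebe
uniformization and circle packings}, Ann. of Math. (2) \textbf{137}
(1993), 369--406.

\bibitem{HS} W. Hengartner and G. Schober, \emph{Harmonic mappings with
given dilatation}, J. London Math. Soc. (2) \textbf{33} (1986),
473--483.

\bibitem{Ka1} D. Kalaj, \emph{Quasiconformal and harmonic mappings
between Jordan domains}, Math. Z. \textbf{260} (2008), 237--252.

\bibitem{Ka2} D. Kalaj, \emph{Quasiconformal harmonic mappings between
$\Cc^{1,\mu}$ Euclidean surfaces}, arXiv:1103.1563.

\bibitem{KZ} D. Kalaj and J.-F. Zhu, \emph{A Lewy theorem for harmonic
quasiregular mappings in three-space}, arXiv:2607.04720.

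\bibitem{Ma} O. Martio, \emph{On harmonic quasiconformal mappings}, Ann.
Acad. Sci. Fenn. Ser. A I \textbf{425} (1968).

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math.
(2) \textbf{60} (1954), 383--396.

\bibitem{Pa} M. Pavlovi\'c, \emph{Boundary correspondence under harmonic
quasiconformal homeomorphisms of the unit disk}, Ann. Acad. Sci. Fenn.
Math. \textbf{27} (2002), 365--372.

\end{thebibliography}

\end{document}
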